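\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand\bz{{\mathbb Z}}
\newcommand\bc{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bB}{{\boldsymbol B}}

\title[Common roots of Bernstein polynomials]{Common roots of Bernstein
polynomials of plane branches with two Puiseux pairs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2016, Artal Bartolo, Cassou-Nogu\`es, Luengo and Melle-Hern\'andez found the
roots shared by the Bernstein polynomials of all plane branches in an
equisingularity class with two Puiseux pairs and simple monodromy eigenvalues.
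We give a short algebraic proof of their theorem. A Newton--Puiseux substitution
yields a formal residue which decides whether a candidate is a root, and this
residue is adjusted by changing one Puiseux coefficient at a time.
\end{abstract}

\maketitle

\section*{Introduction}

The Bernstein polynomial of a plane curve singularity is not determined by the
topology, but some of its roots are. This note concerns the exact list of such
roots for branches with two Puiseux pairs.

Let $\cO=\bc\{x,y\}$ and let $f\in\cO$ have an isolated singularity. The
\emph{Bernstein polynomial} $b_f(s)$ is the monic polynomial of least degree for which
\begin{equation}\label{eq:bern}
P(s)f^{s+1}=b_f(s)f^s
\end{equation}
for some $P(s)\in\cO\langle\partial_x,\partial_y\rangle[s]$. It is unchanged by a
change of coordinates or by multiplying $f$ by a unit, and it is divisible by $s+1$.
Put $\tilde b_f=b_f/(s+1)$ and $R_f=\{\alpha\mid\tilde b_f(-\alpha)=0\}$.
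By Malgrange's theorem~\cite{Ma}, $\tilde b_f$ is the minimal polynomial of an
endomorphism $A$ such that $\exp(2\pi\sqrt{-1}A)$ has the same characteristic
polynomial as the monodromy of~$f$.

Let $\cS$ be the set of irreducible germs with characteristic sequence
$(n_1n_2,mn_2,mn_2+q)$, where
\begin{itemize}
\item $1<n_1<m$ and $\gcd(m,n_1)=1$;
\item $n_2>1$, $q>0$ and $\gcd(q,n_2)=1$.
\end{itemize}
Put $D=mn_1n_2+q$. The characteristic polynomial of the monodromy of $f\in\cS$
is given by the classical formula (see~\cite{Le})
\begin{equation}\label{eq:alex}
\Delta_{n_1,m}(T^{n_2})\,\Delta_{n_2,D}(T),\qquad
\Delta_{a,b}(T)=\frac{(T^{ab}-1)(T-1)}{(T^a-1)(T^b-1)}.
\end{equation}
We assume throughout that
\begin{equation}\label{eq:simple}
\gcd(q,n_1)=1\quad\text{or}\quad\gcd(q,m)=1,
\end{equation}
which is the condition for this polynomial to have simple roots.

To treat both Puiseux pairs at once, we attach the following data to the $i$-th one.
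\[
\begin{array}{c|ccccc|c}
i&n&r&p&e&d&\text{semigroup }\Gamma_i\\ \hline
1&n_1&m&n_1&n_2&m&\langle n_1,m\rangle\\
2&n_1n_2&mn_2+q&n_2&1&D&\langle n_1n_2,mn_2,D\rangle
\end{array}
\]
In both rows $r/n$ is the $i$-th characteristic exponent, $p\mid n$,
$\gcd(p,r)=1$ and $d\equiv r\pmod p$. Set $N=epd$ and
\[
B_i=\Big\{\beta=\frac{n+r+k}{N}\ \Big|\ k\in\bz,\ 0\le k<N,\
ep\beta\notin\bz,\ ed\beta\notin\bz\Big\}.
\]
Yano~\cite{Ya} predicted that $R_f=B_1\cup B_2$ for generic $f\in\cS$. This was
proved in~\cite{ACLM1}, and Blanco~\cite{Bl2} later proved Yano's conjecture for all branches.

Split $B_i=B_{i1}\sqcup B_{i2}$, where $\beta\in B_{i1}$ if and only if $k\in\Gamma_i$.
The main theorem of Artal Bartolo, Cassou-Nogu\`es, Luengo and
Melle-Hern\'andez in~\cite{ACLM2}, which is Theorem~\ref{thm:main} below, reads
\[
\bigcap_{f\in\cS}R_f=B_{11}\cup B_{21}.
\]

Their proof relies on~\cite{ACLM1}, on Varchenko's semicontinuity theorem, and on a
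criterion of Lichtin~\cite{Li} and Loeser~\cite{Lo} applied to an embedded resolution.
It excludes $B_{12}$ and $B_{22}$ by two separate computations with meromorphically
continued real integrals, whose residues must be shown to be transcendental.
Since then, Blanco~\cite{Bl3} has extended the inclusion $\supset$ to arbitrary plane
curves by means of periods, and Blanco and G\'omez-L\'opez~\cite{BG}, building
on~\cite{Bl1}, have obtained equations for the Bernstein strata of branches with simple
eigenvalues from the complex zeta function.

Our proof uses none of these results. Its only inputs are Puiseux expansions,
Malgrange's theorem and~\eqref{eq:alex}. It does borrow several ideas. Detecting roots by
integration by parts goes back to Bernstein~\cite{Be}, and the use of beta values for
this purpose to Cassou-Nogu\`es~\cite{CN1,CN2}. Our residue is a formal counterpart of the
residues along a rupture divisor in \cite{Li,Lo,Bl1,BG}. The plan of cancelling finitely
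many residues one after another is that of~\cite{ACLM2}. The simplification comes from
defining the residue algebraically, and from deforming the Puiseux series instead of the
equation, so that only a leading term has to be computed.

In \S\ref{sec:res} we construct the residue, in \S\ref{sec:main} we prove the theorem,
and in \S\ref{sec:ex} we work out an example. The leading term just mentioned is
computed in the Appendix.

\numberwithin{equation}{section}
\section{Formal residues and Bernstein polynomial}\label{sec:res}

\begin{lema}\label{lem:mon}
Let $f\in\cS$. Every element of $R_f$ is congruent modulo $\bz$ to an element of
$B_1\cup B_2$, and distinct elements of $R_f$ are not congruent modulo~$\bz$.
\end{lema}

\begin{proof}
The $i$-th factor of \eqref{eq:alex} is $\Delta_{p,d}(T^e)$. Its roots are simple.
They are the $\theta$ with $\theta^N=1$, $\theta^{ep}\ne1$ and $\theta^{ed}\ne1$,
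that is, the numbers $\exp(-2\pi\sqrt{-1}\beta)$ with $\beta\in B_i$.
If $\theta$ were a root of both factors, the order of $\theta^{n_2}$ would divide
$\gcd(mn_1,D)=\gcd(mn_1,q)$. By~\eqref{eq:simple} it would divide $m$ or $n_1$, which is
impossible for a root of the first factor. So all eigenvalues are simple, and
Malgrange's theorem gives both assertions.
\end{proof}

For the rest of this section fix $i\in\{1,2\}$ and $\beta=(n+r+k)/N\in B_i$.

\begin{dfn}
A series $\varphi\in\bc\{y^{1/(n_1n_2)}\}$ is \emph{admissible} if it has order $m/n_1$,
its characteristic exponents are $m/n_1$ and $(mn_2+q)/(n_1n_2)$, and its coefficient of
$y^{r/n}$ is~$1$. We put $f_\varphi=\prod_\psi(x-\psi)\in\cS$, where $\psi$ runs over the
$n_1n_2$ conjugates of~$\varphi$.
\end{dfn}

Up to a unit and a change of coordinates, every germ in $\cS$ is some $f_\varphi$.
Let $\bar\varphi$ be the sum of the terms of $\varphi$ of exponent less than $r/n$. It is
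$0$ if $i=1$, and a polynomial in $y^{1/n_1}$ if $i=2$. The substitution
\begin{equation}\label{eq:subst}
y=t^n,\qquad x=\bar\varphi+zt^r\qquad(\text{with }y^{1/n}=t)
\end{equation}
defines a homomorphism $\cO\to\bc[z][[t]]$, $h\mapsto h^*$. Put $w=1-z^p$.
In what follows, dots stand for terms of higher order in~$t$.

Passing from $\varphi$ to a conjugate $\psi$ replaces $t$ by $\zeta t$, where
$\zeta^n=1$, and each such $\zeta$ arises from $e$ conjugates. If $a_1$ is the
leading coefficient of $\varphi$, then
\begin{equation}\label{eq:factors}
x^*-\psi=\begin{cases}
(z-\zeta^r)\,t^r+\cdots&\text{if }\zeta^p=1,\\
a_1(1-\zeta^{mn_2})\,t^{mn_2}+\cdots&\text{if }\zeta^p\ne1.
\end{cases}
\end{equation}
The second case occurs only for $i=2$, and then $\zeta^{mn_2}\ne1$ because
$\gcd(m,n_1)=1$. The orders add up to $epr+(n_1n_2-ep)mn_2=N$. Hence
$f_\varphi^*=c_0w^et^N+\cdots$, where $c_0\in\bc^*$ depends only on $\bar\varphi$.
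We divide $f_\varphi$ by $c_0$ from now on, so that
\begin{equation}\label{eq:f}
f_\varphi^*=t^Nw^e(1+U_\varphi),\qquad U_\varphi\in t\,\bc[z,w^{-1}][[t]].
\end{equation}

\begin{dfn}
For $i=1$, a \emph{standard monomial} is a monomial $h=y^bx^\ell$, and its
\emph{value} is $v(h)=n_1b+m\ell$. For $i=2$, let $g\in\bc[x,y]$ be the minimal polynomial
of $\bar\varphi$, which is monic of degree $n_1$ in $x$. A standard monomial is then a product
$h=x^ay^bg^\ell$ with $a<n_1$, and $v(h)=n_2(ma+n_1b)+D\ell$.
\end{dfn}

\begin{lema}\label{lem:std}
The standard monomials span $\bc[x,y]$, and their set of values is $\Gamma_i$.
Each of them satisfies
\begin{equation}\label{eq:h}
h^*=c\,z^\ell t^{v(h)}+\cdots,\qquad c\in\bc^*,\qquad r\ell\equiv v(h)\pmod p.
\end{equation}
If $k\notin\Gamma_i$, those of value less than $k$ have pairwise distinct values.
\end{lema}

\begin{proof}
For $i=1$ the first two sentences are clear. For $i=2$, spanning follows by repeated
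division by $g$, and the restriction $a<n_1$ loses no value, since $(a,b)$ and $(a-n_1,b+m)$
give the same one. One factor of $g^*$ is $x^*-\bar\varphi=zt^r$. The other $n_1-1$ factors,
like $x^*$, begin with a nonzero constant times $t^{mn_2}$. Since
$r+(n_1-1)mn_2=D$, we get~\eqref{eq:h}.

If two standard monomials have the same value, their exponents $\ell$ are congruent
modulo $p$. If these exponents are equal, so are the monomials (for $i=2$, use $a<n_1$).
Otherwise one exponent is at least $p$, and the value is at least $pd$. But $k<pd$: for
$i=2$ because $pd=N$, and for $i=1$ because $\Gamma_1$ contains all integers $\ge mn_1$.
\end{proof}

Let $M=\bc[z,w^{-1}]\,w^{-e\beta}$, with the obvious action of $\partial_z$.
It is spanned by the elements $z^\ell w^\sigma$, where $\ell\ge0$ and $\sigma\in-e\beta+\bz$.

\begin{lema}\label{lem:J}
There is a linear form $J:M\to\bc$ which vanishes on $\partial_zM$ and satisfies
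$J(z^\ell w^\sigma)\ne0$ whenever $r\ell\equiv k\pmod p$.
\end{lema}

\begin{proof}
Euler's beta function $\bB(u,u')$ is finite and nonzero if $u,u',u+u'\notin\bz$. Put
\[
J(z^\ell w^\sigma)=\begin{cases}
\bB\big(\frac{\ell+1}p,\sigma+1\big)&\text{if }p\nmid\ell+1,\\
0&\text{if }p\mid\ell+1.
\end{cases}
\]
As $ep\beta\notin\bz$, we have $p\sigma\notin\bz$, so the first value is finite and nonzero.
The linear relations in $M$ are generated by
$z^\ell w^\sigma=z^{\ell+p}w^\sigma+z^\ell w^{\sigma+1}$, and $J$ respects them because
$\bB(u,u')=\bB(u+1,u')+\bB(u,u'+1)$. It vanishes on
\[
\partial_z(z^\ell w^\sigma)=\ell z^{\ell-1}w^\sigma-p\sigma z^{\ell+p-1}w^{\sigma-1}:
\]
this is trivial if $p\mid\ell$, and otherwise it is the identity
$u\bB(u,\sigma+1)=\sigma\bB(u+1,\sigma)$ with $u=\ell/p$.
Finally, if $r\ell\equiv k$, then $r(\ell+1)\equiv n+r+k=p\cdot ed\beta\not\equiv0\pmod p$,
so $p\nmid\ell+1$.
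\end{proof}

\begin{dfn}
For $\varphi$ admissible and $j\in\bz$, the \emph{formal residue} at $\beta+j$ is the
linear form on $\cO$ given by
\[
\rho_{\varphi,j}(h)=J\Big([t^{k+jN}]\ h^*\,w^{-e(\beta+j)}(1+U_\varphi)^{-\beta-j}\Big),
\]
where $[t^a]$ extracts the coefficient of $t^a$ and the last factor is the binomial series.
We write $\rho_\varphi=\rho_{\varphi,0}$.
\end{dfn}

If $h$ is a standard monomial of value $k+jN$, then~\eqref{eq:h} gives
$\rho_{\varphi,j}(h)=cJ(z^\ell w^{-e(\beta+j)})$ with $r\ell\equiv k\pmod p$.
So, by Lemma~\ref{lem:J},
\begin{equation}\label{eq:nonzero}
k+jN\in\Gamma_i\ \Longrightarrow\ \rho_{\varphi,j}\ne0.
\end{equation}

\begin{prop}\label{prop:crit}
For every admissible $\varphi$, we have $\beta\in R_{f_\varphi}$ if and only if
$\rho_\varphi\ne0$.
\end{prop}

\begin{proof}
Write $f=f_\varphi$. The form $\rho_{\varphi,j}$ is zero for $j<0$, since $k<N$, and nonzero
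for large $j$, by~\eqref{eq:nonzero}. Let $j\ge0$ be the least index with
$\rho_{\varphi,j}\ne0$, and put $\alpha=\beta+j$. By Lemma~\ref{lem:mon}, $R_f$ has at most
one element in $\beta+\bz$. It is therefore enough to prove that $\alpha\in R_f$.

Extend the substitution to a map $\cO[1/f]f^{-\beta}\to M((t))$ by setting
\[
(f^{-\beta})^*=t^{-N\beta}w^{-e\beta}(1+U_\varphi)^{-\beta};
\]
recall that $N\beta=n+r+k$ is an integer. By~\eqref{eq:f} the chain rule holds, so pull-back
of forms commutes with the exterior derivative. Put $L(u)=J([t^{-1}]\,t^{n+r-1}u^*)$.
Then $L(hf^{-\beta-a})=\rho_{\varphi,a}(h)$ for all $a\in\bz$, and
\[
(u\,dx\wedge dy)^*=n\,t^{n+r-1}u^*\,dz\wedge dt.
\]
If $u=\partial_xu_1+\partial_yu_2$, this form is exact, so it equals
$(\partial_zF+\partial_tG)\,dz\wedge dt$ with $F,G\in M((t))$. Since $J$ kills
$z$-derivatives and $[t^{-1}]$ kills $t$-derivatives, $L(u)=0$.

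Choose $h$ with $\rho_{\varphi,j}(h)\ne0$. Moving derivatives to the left, write the operator
$hP(-\alpha)$ as $h_0+\partial_xQ_1+\partial_yQ_2$ with $h_0\in\cO$. Put $s=-\alpha$
in~\eqref{eq:bern}, multiply by $h$ and apply $L$. We obtain
\[
b_f(-\alpha)\,\rho_{\varphi,j}(h)=L(h_0f^{1-\alpha})=\rho_{\varphi,j-1}(h_0)=0.
\]
Thus $b_f(-\alpha)=0$, and $\alpha\in R_f$ because $\alpha\notin\bz$.
\end{proof}

\section{The set of common roots}\label{sec:main}

\begin{thm}[{\cite[Theorem 2.5]{ACLM2}}]\label{thm:main}
If the characteristic sequence $(n_1n_2,mn_2,mn_2+q)$ satisfies~\eqref{eq:simple}, then
$\bigcap_{f\in\cS}R_f=B_{11}\cup B_{21}$.
\end{thm}

We deal with $B_{i1}$ and with $B_{i2}$ in turn, and then conclude.

\begin{prop}\label{prop:in}
If $\beta\in B_{i1}$, then $\beta\in R_f$ for every $f\in\cS$.
\end{prop}

\begin{proof}
We may assume $f=f_\varphi$. Apply~\eqref{eq:nonzero} with $j=0$, and then
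Proposition~\ref{prop:crit}.
\end{proof}

\begin{prop}\label{prop:out}
If $\beta\in B_{i2}$, there are $f_0,f_1\in\cS$ with $\beta\notin R_{f_0}$ and
$\beta\in R_{f_1}$.
\end{prop}

\begin{proof}
We use the following fact, proved in Appendix~\ref{sec:app}.

\begin{clm}\label{claim}
Let $\varphi$ be admissible and let $h$ be a standard monomial with $\nu:=k-v(h)>0$.
For $\lambda\in\bc$, the series $\varphi_\lambda=\varphi+\lambda y^{(r+\nu)/n}$ is admissible
and has the same standard monomials as~$\varphi$. There is a constant $C\neq0$ such that
\[
\rho_{\varphi_\lambda}(h)=\rho_\varphi(h)+C\lambda,
\]
and $\rho_{\varphi_\lambda}(h')=\rho_\varphi(h')$ for every standard monomial $h'$ with
$v(h')>v(h)$.
\end{clm}

Start with any admissible $\varphi$. The form $\rho_\varphi$ vanishes on every $h$ such that
$t^{k+1}$ divides $h^*$. In particular, it vanishes on the ideal $(x,y)^{k+1}$ and on the
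standard monomials of value greater than $k$. None has value $k$, as $k\notin\Gamma_i$.
By Lemma~\ref{lem:std}, $\rho_\varphi$ is determined by its values on the remaining
standard monomials $h_1,\dots,h_\kappa$, and these can be ordered so that
\[
k>v(h_1)>\dots>v(h_\kappa)=0.
\]
Apply the Claim to $h_1,\dots,h_\kappa$ in this order, replacing $\varphi$ by a suitable
$\varphi_\lambda$ each time. Each step gives the residue of the current monomial any value we
wish, and preserves the residues of the earlier ones. So we can obtain $\rho_\varphi=0$,
and we can also obtain $\rho_\varphi\ne0$. Proposition~\ref{prop:crit} yields $f_0$ and~$f_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inclusion $\supset$ is Proposition~\ref{prop:in}. Let $\alpha$ belong to every $R_f$.
By Lemma~\ref{lem:mon}, it is congruent modulo $\bz$ to some $\beta\in B_i$. By
Proposition~\ref{prop:in} or~\ref{prop:out}, some $R_f$ contains $\beta$. It also contains
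$\alpha$, so $\alpha=\beta$ by Lemma~\ref{lem:mon}. Now Proposition~\ref{prop:out} rules out
$\beta\in B_{i2}$. Hence $\alpha\in B_{i1}$.
\end{proof}

\section{An example}\label{sec:ex}

Take the characteristic sequence $(8,10,17)$ and $i=2$, so that $y=t^8$, $w=1-z^2$ and
$\Gamma_2=\langle8,10,47\rangle$. Let $k=14$, that is, $\beta=\frac{39}{94}\in B_{22}$.
The standard monomials of value less than $14$ are $x$, $y$ and~$1$.
For $\varphi=t^{10}+t^{17}$ we have
\begin{align*}
1+U_\varphi&=\prod_{\eta^4=1,\ \eta\ne1}\frac{(1-\eta+zt^7)^2-\eta t^{14}}{(1-\eta)^2}\\
&=\exp\Big(3zt^7+\frac{5-z^2}{4}\,t^{14}+\cdots\Big).
\end{align*}
This is a series in $t^7$, so $\rho_\varphi(x)=\rho_\varphi(y)=0$. Only the last step of the
construction is needed, with $\varphi_\lambda=t^{10}+t^{17}+\lambda t^{31}$.
By~\eqref{eq:ratio} below,
\begin{align*}
\rho_{\varphi_\lambda}(1)
&=J\Big(\Big(\frac92\beta^2z^2-\frac\beta4(5-z^2)-\frac{2\beta\lambda}{w}\Big)w^{-\beta}\Big)\\
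&=\frac8{47}\Big(\lambda-\frac{91}{136}\Big)\bB\Big(\frac12,\frac{55}{94}\Big).
\end{align*}
Hence $\frac{39}{94}\in R_{f_{\varphi_\lambda}}$ exactly when $\lambda\ne\frac{91}{136}$.

This agrees with the last example of~\cite{ACLM2}, the curve
$(x^4-y^5)^2+x^7y^3+\tau x^6y^6=0$. After rescaling $x$ and $y$, its expansion is
$x=2y^3+t^{10}+t^{17}+(\frac{35}8-8\tau)t^{31}+\cdots$, and $\lambda=\frac{91}{136}$
corresponds to the exceptional value $\tau=\frac{63}{136}$ found there.

\appendix
\section{Variation of one Puiseux coefficient}\label{sec:app}

\begin{proof}[Proof of Claim~\ref{claim}]
The exponent $(r+\nu)/n$ lies in $\frac1n\bz$ and is greater than $r/n$. Changing its
coefficient therefore affects neither the characteristic terms nor $\bar\varphi$. So
$\varphi_\lambda$ is admissible, with the same substitution~\eqref{eq:subst} and the same
standard monomials.

Each factor $x^*-\psi$ of $f_\varphi^*$ becomes $x^*-\psi-\lambda(\zeta t)^{r+\nu}$.
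By~\eqref{eq:factors}, it is multiplied by
\[
1-\lambda\,\frac{\zeta^{r+\nu}}{z-\zeta^r}\,t^\nu+\cdots
\]
if $\zeta^p=1$, and by $1+O(t^{\nu+q})$ otherwise. Choose $0\le\ell'<p$ with
$r\ell'\equiv\nu\pmod p$. Putting $\xi=\zeta^r$ and using partial fractions, we get
\[
\sum_{\zeta^p=1}\frac{\zeta^{r+\nu}}{z-\zeta^r}
=\sum_{\xi^p=1}\frac{\xi^{\ell'+1}}{z-\xi}=\frac{p\,z^{\ell'}}{z^p-1}.
\]
Since each $\zeta$ arises $e$ times,
\begin{equation}\label{eq:ratio}
1+U_{\varphi_\lambda}=(1+U_\varphi)\big(1+\lambda ep\,z^{\ell'}w^{-1}t^\nu+\cdots\big),
\end{equation}
and consequently
\[
(1+U_{\varphi_\lambda})^{-\beta}-(1+U_\varphi)^{-\beta}
=-\lambda ep\beta\,z^{\ell'}w^{-1}t^\nu+\cdots.
\]
If $v(h')>v(h)=k-\nu$, the product of this series with $(h')^*$ has no term in $t^k$, so
$\rho_{\varphi_\lambda}(h')=\rho_\varphi(h')$. For $h$ itself, \eqref{eq:h} gives
\[
\rho_{\varphi_\lambda}(h)-\rho_\varphi(h)
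=-\lambda\,c\,ep\beta\;J\big(z^{\ell+\ell'}w^{-e\beta-1}\big).
\]
As $r(\ell+\ell')\equiv v(h)+\nu=k\pmod p$, the last factor is nonzero by Lemma~\ref{lem:J}.
\end{proof}

\end{document}
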